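\documentclass{article}
\usepackage{amsmath,amssymb}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\dg}{\dagger}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title{EXACT PASSIVE ANALOGUE MODELS\\ FOR T AND CPT VIOLATION}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Passive mechanical systems are studied as exact models of $n$ mixing and decaying quantum states. The time evolution must be reproduced without approximation, and the phase-averaged energy must give the survival probability. An effective hamiltonian with positive mass matrix is shown to have such a model if and only if its decay matrix is positive semidefinite, and $n$ coordinates then suffice. If every flavor is to have its own coordinate, $\lfloor 3n/2\rfloor$ coordinates suffice, and a no-go result shows that this number is optimal. The least number needed in the weak-coupling limit is found for every positive definite decay matrix. Neutral mesons with T and CPT violation are modeled explicitly by two one-dimensional oscillators, contrary to a conjecture of Kosteleck\'y and Roberts. Both violations can also be made spontaneous without time-dependent constraints.
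\end{abstract}

\section{Introduction}

Neutral kaon oscillations violate CP~\cite{ccft} and time reversal T~\cite{cplear}, and they offer a sensitive test of CPT~\cite{kp}. Their CP-conserving features are easily displayed with two coupled pendula~\cite{bw}. For T violation, Rosner and Slezak proposed a damped Foucault pendulum~\cite{rs}. Kosteleck\'y and Roberts~\cite{kr,ar} found a counterpart of every parameter of the effective hamiltonian in the characteristic matrix of a particle in a bowl that is kept rotating in a viscous fluid. They argued that two one-dimensional oscillators cannot do the same, and asked for a proof or a counterexample. They also left open a quantitative match and the extension to three flavors.

Later work compares the equations of motion themselves. Reiser, Schubert and Stiewe built the pendulum and matched it to the CPT-symmetric kaon system for weak coupling and small T violation~\cite{rss}. Caruso and collaborators related the Schr\"odinger equation to gyrator networks by a similarity transformation~\cite{cfg}. Briggs and Eisfeld~\cite{be} and Skinner~\cite{sk} gave exact oscillator equations for $n$ levels. With decay, those equations in general contain nonsymmetric position-dependent couplings, and there is no guarantee that they describe a device without a power supply.

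For first-order equations of lossy modes, it is elementary that passivity means a positive semidefinite decay matrix; see for example~\cite{ma}. A mechanical system obeys real second-order equations, and its friction acts on velocities only. Such a system can always be rewritten as a dissipative Schr\"odinger equation of twice the size~\cite{fw}, and inverse problems with prescribed mode shapes have been studied~\cite{iq}. To our knowledge, it has not been determined which effective hamiltonians, together with their probabilities, arise from passive mechanics.

We show that all physically allowed ones do, for any number of flavors and any strength of coupling. We also find how many coordinates are required. After some no-go results, the general models are constructed, and the neutral mesons are then treated explicitly.

\section{Basics}

This section defines the models, states the general results, and reduces the problem to one about quadratic forms.

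The state $\Psi\in\CC^n$ of $n$ flavors evolves according to
\begin{equation}
\dot\Psi=S\Psi,\qquad S=-i\La,\qquad \La=M-\tfrac12 i\Ga ,
\label{sch}
\end{equation}
with $M$ and $\Ga$ hermitian. We assume $M>0$ throughout, so the eigenvalues of $\La$ have positive real parts. The matrix $\La$ need not be diagonalizable. The survival probability $\Psi^\dg\Psi$ never increases precisely when $\Ga\ge0$. The phase of each flavor is a convention, and we call a change of these phases a rephasing. For $n=2$, T is violated when $\Im(M_{12}^*\Ga_{12})\ne0$, and CPT when $\La_{11}\neq\La_{22}$.

Real and imaginary parts are taken entry by entry, and $\|\cdot\|$ is the operator norm. When a common real mass $m$ dominates, we write
\[
\La=m+\De,\qquad \delta=\|\De\|<m .
\]

Small oscillations of $N$ real coordinates obey
\begin{equation}
T\ddot Q+(G+R)\dot Q+(V+H)Q=0 ,
\label{eom}
\end{equation}
where $T,R,V$ are real symmetric and $G,H$ are real antisymmetric. We call the system \emph{passive} if $T>0$, $V>0$, $R\ge0$ and $H=0$. It then consists of masses, springs, viscous dampers and gyroscopic couplings. Its energy $E=\frac12\dot Q^{\top}T\dot Q+\frac12Q^{\top}VQ$ satisfies $\dot E=-\dot Q^{\top}R\dot Q$.

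A passive system is a \emph{model} of $\La$ if there is a complex $N\times n$ matrix $C$ with two properties. First,
\begin{equation}
Q=\Re(CS^{-1}\Psi),\qquad \dot Q=\Re(C\Psi)
\label{map}
\end{equation}
solves (\ref{eom}) whenever $\Psi$ solves (\ref{sch}). Equivalently,
\begin{equation}
TCS+(G+R)C+VCS^{-1}=0 .
\label{dyn}
\end{equation}
Second, the matrix
\begin{equation}
W=\tfrac12\left[C^\dg TC+(CS^{-1})^\dg V\,CS^{-1}\right]
\label{W}
\end{equation}
is positive definite. The energy of the motion (\ref{map}), averaged over the unobservable overall phase of $\Psi$, is $\frac12\Psi^\dg W\Psi$.

The model is \emph{exact} if $W=1$, so that the averaged energy measures the survival probability. Some condition on $W$ is indispensable. Any $2\times2$ matrix with $\La_{12}\La_{21}\ne0$ becomes symmetric when one amplitude is rescaled, so a linear equivalence alone cannot detect T violation. The average is taken because an oscillator loses no energy at a turning point, whereas a meson never stops decaying.

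The model is \emph{resolved} if, after a rephasing, $\dot Q_j=\Re\Psi_j$ for $j=1,\dots,n$. This is our version of the identification of flavors with coordinates in Refs.~\cite{kr,ar}. Any further coordinates are called auxiliary.

The general results are the following.

\medskip\noindent
{\bf (I)} \emph{An exact model of $\La$ exists if and only if $\Ga\ge0$. It can be chosen with $N=n$, the least possible number. Any one prescribed state can be made to correspond to release from rest.}

\medskip\noindent
{\bf (II)} \emph{If $\Ga\ge0$, an exact resolved model exists with $N=\lfloor 3n/2\rfloor$. For every $n$ there are hamiltonians with $\Ga>0$ that allow no smaller $N$.}

\medskip\noindent
{\bf (III)} \emph{Fix $\De$ with $\Ga=i(\De-\De^\dg)>0$, and let $2h$ be the least rank of $\Im\Ga$ over all rephasings. Consider sequences of resolved models of $m_j+\De_j$, all with $N$ coordinates, such that $m_j\to\infty$, $\De_j\to\De$ and $W_j\to1$. The least $N$ for which such a sequence exists is $n+h$.}

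\medskip\noindent
For $N=n$, every motion has the form (\ref{map}). For $\Ga>0$, the models in (II) and (III) can be chosen so that every motion has this form up to a transient that decays faster than any prescribed rate.

To prepare the proofs, regard $\CC^n$ as a real space of dimension $2n$. A form will mean a real bilinear form on it. For a symmetric form $e$, define
\begin{equation}
\bar e(x,y)=\tfrac12[e(x,y)+e(ix,iy)],\qquad
d(x,y)=-e(Sx,y)-e(x,Sy).
\label{lyap}
\end{equation}
The bar is the average over the overall phase. There is a unique hermitian $W$ such that
\begin{equation}
\bar e(x,y)=\Re x^\dg Wy,\qquad \bar d(x,y)=\Re x^\dg\Ga_Wy,\qquad
\Ga_W=i(W\La-\La^\dg W).
\label{bars}
\end{equation}
Note that $\Ga_W=\Ga$ when $W=1$. For a real subspace $L$, call the pair $(e,L)$ \emph{admissible} if
\begin{equation}
e\ge0,\qquad \bar e>0,\qquad d\ge0,\qquad e(Sx,y)=0\ \hbox{ for all }x,y\in L .
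\label{adm}
\end{equation}

Every model gives an admissible pair with $\dim L\ge 2n-N$. Take $e(\Psi,\Psi)=2E$, and let $L$ be the set of states with zero velocity. The last condition holds because $Sx$ has zero displacement and $y$ has zero velocity. For a resolved model, $L\subset i\RR^n$ after the rephasing.

Admissibility has two consequences. First, $d(x,x)=0$ on $L$ and $d\ge0$, so
\begin{equation}
d(x,\cdot)=0\quad\hbox{for }x\in L .
\label{dL}
\end{equation}
Second, $e$ is positive definite. Indeed, $e$ does not increase along solutions, so its kernel is invariant under $S$. The spectrum of $S$ lies in the open lower half-plane and is disjoint from its conjugate. Hermite interpolation at both sets of points therefore gives a real polynomial $p$ with $p(S)=i$. The kernel is thus invariant under multiplication by $i$, so $\bar e$ vanishes on it, and it must be zero. It follows that the map (\ref{map}) is injective. Hence $N\ge n$, and the map is onto when $N=n$.

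Conversely, \emph{every admissible pair comes from a model with $N=2n-\dim L$, which can be taken resolved if $L\subset i\RR^n$.} To see this, use the $e$-orthogonal decomposition
\[
\CC^n=L\oplus SL\oplus F .
\]
Fix $0<k<1$. Let $\tau$ be the block-diagonal form equal to $0$, $e$ and $ke$ on the three summands, and put $u=e-\tau$. These forms are positive semidefinite, with kernels $L$ and $SL$ respectively.

Choose a real linear map $v$ onto $\RR^N$ with kernel $L$. It can be written as $vx=\Re Cx$. If $L\subset i\RR^n$, its first $n$ components can be taken to be $\Re x_j$. Define
\begin{equation}
\begin{aligned}
(vx)^{\top}T\,vy&=\tau(x,y),\\
(vx)^{\top}V\,vy&=u(Sx,Sy),\\
(vx)^{\top}(G+R)\,vy&=-\tau(x,Sy)-u(Sx,y).
\end{aligned}
\label{synth}
\end{equation}
The first two right-hand sides have kernel $L$, so they define positive definite matrices. The third vanishes for $x\in L$. For $y\in L$ it equals $d(x,y)$, which vanishes by (\ref{dL}). So $G+R$ is well defined too. At $x=y$ the third expression is $\frac12d(x,x)$, whence $R\ge0$.

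Now insert $Q=vS^{-1}\Psi$ in the left side of (\ref{eom}), with $H=0$, and multiply by $(vx)^{\top}$. The result is
\[
\tau(x,S\Psi)-\tau(x,S\Psi)-u(Sx,\Psi)+u(Sx,\Psi)=0 .
\]
Also $2E=\tau(\Psi,\Psi)+u(\Psi,\Psi)=e(\Psi,\Psi)$. This proves the converse.

The free parameter $k$ controls the additional motions. By a dimension count, any state of the mechanical system is uniquely of the form $\dot Q=v\Psi$, $Q=vS^{-1}(\Psi+w)$ with $w\in F$. Along an arbitrary motion, consistency of these two formulas and equation (\ref{eom}) give
\[
\dot\Psi+\dot w-S\Psi\in SL,\qquad \tau(x,\dot\Psi-S\Psi)+u(Sx,w)=0\quad\hbox{for all }x .
\]
Setting $x=w$ yields $k\,e(w,\dot w)=(1-k)\,e(Sw,w)$, or
\begin{equation}
\frac{d}{dt}\,e(w,w)=-\frac{1-k}{k}\,d(w,w).
\label{trans}
\end{equation}
If the kernel of $d$ is exactly $L$, then $d$ is positive definite on $F$. The real parts of the $2N-2n$ additional eigenvalues then tend to $-\infty$ as $k\to0$.

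\section{Models without auxiliary coordinates}

Here we derive no-go results for $N=n$, followed by the lower bounds in (II) and (III). Observe first that an exact model requires $\Ga\ge0$, by (\ref{bars}) and $d\ge0$. We assume this from now on.

For an exact model put $P=C^\dg TC-1$. Equation (\ref{W}) gives $C^\dg VC=\La^\dg(1-P)\La$. Multiplying (\ref{dyn}) by $C^\dg$ and separating hermitian and antihermitian parts, we obtain
\begin{equation}
C^\dg RC=\Ga,\qquad C^\dg GC=i(P\La+\La^\dg P).
\label{RG}
\end{equation}
Recall that $PA+A^\dg P=0$ forces $P=0$ when all eigenvalues of $A$ have positive real parts.

Suppose $N=n$ and $G=0$. Then $P=0$, so $U=T^{1/2}C$ is unitary. The matrices $U\Ga U^\dg=T^{-1/2}RT^{-1/2}$ and $U\La^\dg\La U^\dg=T^{-1/2}VT^{-1/2}$ are real. Conversely, any unitary $U$ that makes these two matrices real gives the exact model
\begin{equation}
T=1,\qquad G=0,\qquad R=U\Ga U^\dg,\qquad V=U\La^\dg\La U^\dg,\qquad C=U ,
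\label{recip}
\end{equation}
because $S+\Ga+S^\dg=0$. This is a factorization of a hermitian quadratic pencil, of the kind studied by Krein and Langer~\cite{kl}.

Thus \emph{an exact model with $N=n$ and $G=0$ exists if and only if $\Ga$ and $\La^\dg\La$ are real in a common orthonormal basis.} In that case the Jarlskog-type invariant~\cite{cj} $\operatorname{tr}([\Ga,\La^\dg\La]^3)$ vanishes, since the commutator is real antisymmetric. For $n\ge3$ it is generically nonzero, as its leading term $8m^3\operatorname{tr}([\Ga,M]^3)$ at large $m$ shows. Gyroscopic forces therefore cannot be omitted from (I).

Suppose instead that the exact model is resolved with $N=n$, and allow any $G$. After rephasing, $C=1$ and $P=T-1$ is real. Reality of $G$ in (\ref{RG}) gives $PA+A^{\top}P=0$ with $A=\Re\La$. Since $A+A^{\top}=2\Re M>0$, we find $P=0$ and hence $G=0$. So \emph{an exact resolved model with $N=n$ exists if and only if a rephasing makes both $\Ga$ and $\La^\dg\La$ real.} Gyroscopic forces are of no help here.

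To count the auxiliary coordinates, we derive two constraints on $L$. By (\ref{dL}), for $x,y\in L$,
\begin{equation}
\Im x^\dg\Ga_Wy=\bar d(ix,y)=\tfrac12[d(ix,y)-d(x,iy)]=0 .
\label{null}
\end{equation}

The second constraint uses an estimate valid for any symmetric $e$ with $d\ge0$. The form $z=e-\bar e$ satisfies $z(ix,y)=z(x,iy)$. With $S=-im-i\De$, equation (\ref{lyap}) gives
\[
(d-\bar d)(x,y)=2m\,z(ix,y)+z(i\De x,y)+z(x,i\De y).
\]
Since $0\le d\le2\bar d$, the left side has norm at most $\|\Ga_W\|$. Hence $2(m-\delta)\|z\|\le\|\Ga_W\|$. In the antisymmetric combination the term containing $mz$ cancels, leaving
\begin{equation}
\begin{gathered}
e(Sx,y)-e(x,Sy)=-\Im x^\dg(W\La+\La^\dg W)y+\rho(x,y),\\
\rho(x,y)=z(x,i\De y)-z(i\De x,y),\qquad \|\rho\|\le\frac{\delta\,\|\Ga_W\|}{m-\delta}.
\end{gathered}
\label{rho}
\end{equation}
For an exact model the left side vanishes on $L$, and $\|\Ga\|\le2\delta$. Therefore
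\begin{equation}
|\Im x^\dg My|\le\frac{\delta^2}{m-\delta}\,|x|\,|y|\quad\hbox{for }x,y\in L .
\label{Mnull}
\end{equation}

An alternating form of rank $2r$ on $\RR^n$ vanishes on some subspace of dimension $n-r$, and on none larger. Take a sequence as in (III). Pass to a subsequence along which the rephasings converge, as do chosen $(2n-N)$-dimensional subspaces of the spaces $L\subset i\RR^n$. (If $N\ge2n$ there is nothing to prove.) The mass $m_j$ cancels from $\Ga_{W_j}$, which therefore tends to $\Ga$. By (\ref{null}), $\Im\Ga$ vanishes on the limiting subspace in the limiting phase convention. Thus $2n-N\le n-h$, which is the lower bound in (III).

For (II), let $\De$ be a direct sum of $\lfloor n/2\rfloor$ T-violating $2\times2$ blocks, with one more $1\times1$ block if $n$ is odd, and with $\Ga>0$. Suppose $m+\De$ has exact resolved models with $N$ coordinates for arbitrarily large $m$. The same limit, now also using (\ref{Mnull}), gives a phase convention and a subspace of dimension $2n-N$ on which both $\Im\Ga$ and $\Im M$ vanish.

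In each $2\times2$ block at least one of these two forms is nonzero, because T is violated. A generic linear combination of them therefore has rank $2\lfloor n/2\rfloor$. Hence $2n-N\le n-\lfloor n/2\rfloor$. For all sufficiently large $m$ we thus need $N\ge\lfloor3n/2\rfloor$.

For $N=n=2$, equations (\ref{null}) and (\ref{Mnull}) give the explicit necessary condition
\begin{equation}
|\Im(M_{12}^*\Ga_{12})|\le\frac{2\delta^3}{m-\delta}.
\end{equation}
For kaons the left side is of order $10^{-3}\delta^2$, while $\delta/m$ is of order $10^{-14}$~\cite{pdg}. An exact resolved model of the kaon system therefore needs three coordinates.

\section{Models with gyroscopic and viscous forces}

We now construct the admissible pairs required for (I)--(III). Assume first that $\Ga>0$, so that $g(x,y)=\Re x^\dg\Ga y$ is an inner product and all solutions of (\ref{sch}) decay exponentially.

For any real subspace $L$, let $\Pi_L$ be the $g$-orthogonal projection onto $L$, and put
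\begin{equation}
\begin{aligned}
d_L(x,y)&=g(x,y)-g(\Pi_Lx,y)+g(\Pi_{iL}x,y),\\
e_L(x,y)&=\int_0^\infty d_L\big(\exp(St)x,\exp(St)y\big)\,dt .
\end{aligned}
\label{eL}
\end{equation}
Both forms depend continuously on $L$ at fixed dimension, and they are related by (\ref{lyap}). Multiplication by $i$ preserves $g$ and exchanges $L$ with $iL$, so $\bar d_L=g$. Integration gives $\bar e_L(x,y)=\Re x^\dg y$, which is $W=1$.

Suppose that the two alternating forms
\begin{equation}
\alpha_L(x,y)=\Im x^\dg\Ga y,\qquad \beta_L(x,y)=e_L(Sx,y)-e_L(x,Sy)
\label{ab}
\end{equation}
vanish on $L$. The first condition says that $L$ and $iL$ are $g$-orthogonal. Then $d_L$ is block diagonal, equal to $0$ on $L$, to $2g$ on $iL$, and to $g$ on the remaining directions. So $d_L\ge0$ with kernel exactly $L$, and $e_L\ge0$. On $L$ the symmetric part of $e_L(Sx,y)$ vanishes with $d_L$, and the antisymmetric part vanishes with $\beta_L$. The pair $(e_L,L)$ is therefore admissible, and (\ref{trans}) gives arbitrarily fast transients.

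It remains to find $L$. We use a standard fact of intersection theory modulo two~\cite{mh}. \emph{Let a smooth real vector bundle over a compact manifold without boundary have rank equal to the dimension of the manifold. If some smooth section has exactly one zero, and that zero is nondegenerate, then every continuous section has a zero.}

For (I), let $X$ be the manifold of real $n$-dimensional subspaces on which $\Im x^\dg\Ga y$ vanishes. This is the Lagrangian Grassmannian, of dimension $n(n+1)/2$. Consider the bundle whose fiber at $L$ consists of an alternating form and a linear functional on $L$. Its rank is $n(n-1)/2+n=\dim X$.

To obtain a test section, use complex linear coordinates in which $\Ga=1$, and set $J=\operatorname{diag}(1,2,\dots,n)$. Take the restrictions to $L$ of
\[
\Im x^\dg Jy\qquad\hbox{and}\qquad \Im(y_1+\dots+y_n).
\]
Each $L\in X$ is its own annihilator under $\Im x^\dg y$. The first restriction therefore vanishes precisely when $JL\subset L$. Then $L$ is the sum of its intersections with the $n$ complex coordinate axes, and each intersection must be a real line. The second restriction vanishes only if all these lines are the real axes. So $\RR^n$ is the only zero.

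Near it write $L=(1+iZ)\RR^n$ with $Z$ real symmetric. The section becomes the pair $JZ-ZJ$ and $(1,\dots,1)Z$. This is linear in $Z$ and vanishes only at $Z=0$, so the zero is nondegenerate.

Given any state $x_0$, the continuous section consisting of $\beta_L$ and $y\mapsto\Im x_0^\dg\Ga y$ must now vanish at some $L\in X$. This $L$ gives an exact model with $N=n$. The vanishing of the functional means that $x_0\in L$, so $x_0$ has zero velocity.

For (II), put $\ell=\lceil n/2\rceil$ and fix a subspace of $i\RR^n$ of dimension $2\ell-1$. If $\ell=1$, both forms (\ref{ab}) vanish on it. Otherwise let $X$ be the Grassmannian of its $\ell$-dimensional subspaces. Take the bundle whose fiber at $L$ consists of two alternating forms on $L$. Its rank and the dimension of $X$ both equal $\ell(\ell-1)$.

The test section is a Kronecker pair. In coordinates $a_1,\dots,a_{\ell-1},b_1,\dots,b_\ell$, let
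\[
\omega_1=\sum_{j=1}^{\ell-1}da_j\wedge db_j,\qquad
\omega_2=\sum_{j=1}^{\ell-1}da_j\wedge db_{j+1}.
\]
For each real $s$, the form $\omega_2-s\omega_1$ has rank $2\ell-2$. Its kernel is spanned by $a=0$, $b=(1,s,\dots,s^{\ell-1})$. An $\ell$-dimensional subspace on which this form vanishes has the largest possible dimension, so it contains the kernel. As $s$ varies, the kernels span the subspace $a=0$, which is therefore the only zero of the section. In the chart $a=Zb$ the section is linear in $Z$, so this zero is again nondegenerate.

It follows that $(\alpha_L,\beta_L)$ has a zero. The resulting model is exact and resolved, with $N=2n-\ell=\lfloor3n/2\rfloor$.

If $\Ga\ge0$ is singular, apply these constructions to $\Ga+\epsilon$ and let $\epsilon\to0^+$. The subspaces range over a compact set, and $0\le e(x,x)\le2|x|^2$. A subsequence of the pairs $(e,L)$ therefore converges. The limit has $W=1$ and satisfies (\ref{adm}). The conditions $x_0\in L$ and $L\subset i\RR^n$ also survive the limit. This completes the proofs of (I) and (II).

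For (III), rephase so that $\Im\Ga$ has rank $2h$. Choose $L\subset i\RR^n$ of dimension $n-h$ with $\alpha_L=0$. Let $M$ be the mass matrix of $m+\De$, with $m$ large. For real antisymmetric $Y$ with $\|Y\|\le1$, define
\[
W=1-\frac{i}{m}\Im M,\qquad
\La_Y=W^{-1}\left(\Re M+iY-\tfrac12i\Ga\right).
\]
Then $W>0$ and $\La_Y=m+\De+iY+O(1/m)$, uniformly in $Y$. For $\La_Y$ we have $\Ga_W=\Ga$, so its solutions decay. Define $d_L$ from $\Ga$ as before, and $e_L$ by (\ref{eL}) with $S=-i\La_Y$. Now $\bar e_L(x,y)=\Re x^\dg Wy$.

On $i\RR^n$, equation (\ref{rho}) shows that $\beta_L$ has the matrix $-2Y+\rho_Y$. Here $\rho_Y$ is real antisymmetric, continuous in $Y$, and uniformly $O(1/m)$. Brouwer's fixed-point theorem gives a solution of $Y=\frac12\rho_Y$, and this solution is $O(1/m)$. The pair $(e_L,L)$ is then admissible for $\La_Y$. It gives a resolved model with $N=n+h$, while $W\to1$ and $\La_Y-m\to\De$. This proves (III).

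For three flavors, $h=1$ precisely when $\Im(\Ga_{12}\Ga_{23}\Ga_{31})\ne0$, and a fourth coordinate is then needed even at weak coupling. The rapidly damped auxiliary coordinates play a role similar to that of the engineered reservoirs of Ref.~\cite{mc}. For two flavors $h$ is always zero.

\section{Model with two one-dimensional oscillators}

For neutral mesons the models can be made explicit. We first show that two one-dimensional oscillators can realize any passive system with $N=2$ and $T=1$.

Let two sliders of unit mass move on fixed perpendicular tracks, at positions ${\bf r}_1=(Q_1,0,0)$ and ${\bf r}_2=(0,Q_2,a)$. An unstressed spring along $(\cos\phi,\sin\phi,0)$, joining rigid arms on the two sliders, has linearized extension $\pm(Q_1\cos\phi-Q_2\sin\phi)$. It contributes an arbitrary positive semidefinite matrix of rank one to $V$. Two springs thus give any $V>0$, and two dampers likewise give any $R\ge0$.

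Place a charge $q$ on the first slider and a magnetic dipole along the third axis on the second. If ${\bf A}$ is the vector potential of the dipole, the interaction lagrangian is that of Aharonov and Casher~\cite{ac},
\begin{equation}
q\,(\dot{\bf r}_1-\dot{\bf r}_2)\cdot{\bf A}({\bf r}_1-{\bf r}_2)
=\tfrac12qB_0\,(Q_2\dot Q_1-Q_1\dot Q_2)+\hbox{higher orders}.
\end{equation}
Here $B_0\ne0$ is the axial field at the charge in equilibrium. Hence $G_{12}=qB_0$, which can have any value.

This is a counterexample of the kind requested in Ref.~\cite{kr}. The magnetic example considered there fails because the magnetic force on a moving charge is normal to its track. The force along the track comes instead from the electric field of the moving magnet. Antireciprocal couplings of magnetic origin are familiar from electromechanical transducers~\cite{mm}.

Now take any $2\times2$ hamiltonian with $\Ga\ge0$. Diagonalize $\Ga$, and adjust the relative phase of its eigenvectors to make $\La^\dg\La$ real. Equation (\ref{recip}) is then an exact model, and the magnet is not even needed. In this model the flavors are motions of both sliders, with complex velocity amplitudes given by the columns of $U$. It therefore does not conflict with Ref.~\cite{bw}, where each flavor is one pendulum.

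With the magnet, each flavor can have its own slider at the cost of a small error in the energy alone.

\medskip\noindent
{\bf (IV)} \emph{Let $n=2$, and let $\gamma>0$ be the smaller eigenvalue of $\Ga$. If $\delta\le m/10$ and $3\delta^2\le\gamma m$, then $\La$ has a resolved model with $N=2$, $T=1$ and $\|W-1\|\le3\delta/m$.}

\medskip
To prove this, put $A=\Re\La$ and $B=\Im\La$, so that $\|A-m\|\le\delta$ and $\|B\|\le\delta$. As in Refs.~\cite{rss,be}, eliminate $\Im\Psi$ from (\ref{sch}). The real part of every solution obeys (\ref{eom}) with
\begin{equation}
T=1,\qquad G+R=-B-ABA^{-1},\qquad V+H=A^2+ABA^{-1}B .
\label{two}
\end{equation}
Since $S^{-1}\Psi$ is also a solution, (\ref{dyn}) holds with $C=1$.

Rephase the first flavor by an angle $\theta$. The entry $H_{12}$ depends continuously on $\theta$. Increasing $\theta$ by $\pi$ conjugates all the matrices by $\operatorname{diag}(1,-1)$ and reverses its sign. So $H=0$ for some $\theta$, which we now fix. Next,
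\[
G+R=\Re\Ga-2\Im M-[A,B]A^{-1}.
\]
We have $\Re\Ga\ge\gamma$, and the last term has norm at most $2\delta^2/(m-\delta)<\gamma$. Thus $R>0$. Also,
\[
\|V-m^2\|\le2m\delta+\delta^2+\delta^2\,\frac{m+\delta}{m-\delta}\le2.3\,m\delta ,
\]
so $V>0$. Finally, $\|\La^\dg\La-m^2\|\le2.1\,m\delta$, and (\ref{W}) gives
\[
\|W-1\|\le\frac{\|V-\La^\dg\La\|}{2(m-\delta)^2}\le\frac{3\delta}{m}.
\]
This proves (IV).

In this model the phase average of $2\dot Q_j^2$ is exactly the flavor probability $|\Psi_j|^2$. The hypotheses hold for any $\De$ with $\Ga>0$ once $m$ is large, so neither T nor CPT violation need be small. They hold for kaons, where $\gamma/\delta$ is a few times $10^{-3}$.

The violations can also be spontaneous. Let $\sigma$ exchange the two coordinates, which is the analogue of CP. Take $G,R,V$ from (IV), and set
\[
Q_0=(1,-1)^{\top},\qquad \eta=\tfrac12(Q_1-Q_2),\qquad f(Q)=\tfrac12(Q-Q_0)^{\top}V(Q-Q_0).
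\]
Consider the nonlinear system
\begin{equation}
\ddot Q+\left[\eta G+\tfrac14(1+\eta)^2R+\tfrac14(1-\eta)^2\sigma R\sigma\right]\dot Q
+\nabla\,\frac{f(Q)f(\sigma Q)}{f(-Q_0)}=0 .
\label{ssb}
\end{equation}
It has no explicit time dependence, and its energy never increases. It is invariant under $\sigma$, because $\sigma G\sigma=-G$. The potential has its absolute minima at $\pm Q_0$. Linearization at $Q_0$ gives the model of $\La$. Linearization at $-Q_0$ gives that of $\sigma\La\sigma$, with opposite T and CPT violation.

To examine the symmetric configurations, write $Q=\xi(1,1)^{\top}+\eta Q_0$ and
\[
f=c_1(\eta-1)^2+2c_2\,\xi(\eta-1)+c_3\xi^2 .
\]
The only equilibrium with $\eta=0$ is at $\xi=c_2/c_3$. There the gyroscopic term vanishes, and the coefficient of $\eta^2$ in $f(Q)f(\sigma Q)$ is $2f_0(c_1-2f_0)$, with $f_0=c_1-c_2^2/c_3$. The bound $\|V-m^2\|\le0.23\,m^2$ gives $c_2^2/(c_1c_3)\le(0.23/0.77)^2<\frac12$, so this coefficient is negative. The symmetric equilibrium is therefore unstable, and the choice between the two minima fixes the signs of both violations.

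\section{Summary}

For a positive mass matrix, the condition that probability never grows is the only restriction on the effective hamiltonians that passive mechanics can model exactly. One coordinate per flavor is enough. Giving each flavor its own coordinate raises the number to $\lfloor3n/2\rfloor$ in the worst case. That bound depends on demanding an exact energy. If agreement is required only in the weak-coupling limit, the number is $n+h$ for a positive definite decay matrix.

For $n\ge3$ our proofs establish the existence of the subspace $L$ without giving a general formula for it. Once $L$ is known, (\ref{eL}) and (\ref{synth}) determine the exact models. For neutral mesons the models are given by (\ref{recip}) and (\ref{two}). They can be built from two one-dimensional oscillators, without a rotating constraint or a source of energy.

\end{document}
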